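# Zig-zag ground states of confined dipolar condensate mixtures with arbitrary dipole orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a two-component dipolar Bose-Einstein condensate, with an angle $\alpha$ between the two polarizations, have found zig-zag chains of droplets under one-dimensional confinement. We analyze this state in extended Gross-Pitaevskii theory for a weak trap of frequency $\omega$ and a large atom number, without assuming any shape. For every $0<\alpha<\pi$ and under an explicit immiscibility condition, we prove that the energy per particle exceeds its bulk value by an amount of order $\omega^{2/3}$. The mean droplet length is of order $\omega^{-2/3}$, irrespective of the atom number. In the limit of strong inter-component repulsion we determine the ground state exactly: it is locally a periodic zig-zag sheet with explicit thickness, period and energy.

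## I. INTRODUCTION

Quantum fluctuations, described by the Lee-Huang-Yang (LHY) correction, can arrest the collapse of an attractive condensate and turn it into a dilute liquid [1]. In dipolar gases this liquid forms self-bound droplets elongated along the dipoles [2,3]. Along such a filament the dipolar interaction acts as a contact attraction [4], and its ends carry magnetic charge, as do those of an isolated ferromagnetic domain [5].

Dipolar mixtures [6] offer further possibilities. Parallel dipoles give miscible and immiscible droplets [7,8] and alternating-domain supersolids [9]. Antiparallel dipoles give self-bound crystals [10], and recent simulations have explored stripes and other confinement-controlled patterns [11,12]. He, Liu and Zhang [13] allowed an arbitrary angle $\alpha$ between the polarizations. They found numerically that an immiscible mixture in a one-dimensional trap breaks into a zig-zag of alternating droplets. The number of droplets peaks at intermediate $\alpha$ and is insensitive to the inter-component scattering length.

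That evidence comes from imaginary-time evolution at one trap frequency, and this method can end in metastable states. To our knowledge, it has not been shown that the zig-zag is the global minimum in any regime, and no law for the droplet size is available. Here we obtain both for weak traps and large atom numbers. The mechanism is that dipolar field lines must pass from one species into the other without creating magnetic charge. Each passage reverses their drift across the trap and costs a piece of domain wall.

We use Brown's variational form of the magnetostatic energy [14] and the theory of diffuse interfaces [15]. Our bound on the wall energy adapts the calibration method of Jin and Kohn [16]; see also Ref. [17]. For a single field line, the competition between kinks and confinement is a sharp-interface form of Müller's sawtooth problem [18]. Periodicity has been proved for other energies, including a martensite model [19] and the Ohta-Kawasaki energy [20,21]. In the present problem the liquid has a free surface, so its shape and topology must be found together with the domain pattern.

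The paper proceeds as follows. Section II sets up the model, and Sec. III states the results. Section IV solves the sharp-interface problem. Section V derives the results for the full functional, and Sec. VI concludes.

## II. DIPOLAR MIXTURE AND ITS INTERFACES

### A. Energy functional

We take the model of Ref. [13] with $\hbar=M=1$. Fix $0<\alpha<\pi$ and write $c=\cos(\alpha/2)$ and $t=\tan(\alpha/2)$. The dipoles point along $\mathbf e_{1,2}=c(\pm t,0,1)$. The couplings are $g_{11}=g_{22}=g=4\pi a$, $g_{12}=4\pi a_{12}$ and $g_{\rm dd}=4\pi a_{\rm dd}$, with $0<a<a_{\rm dd}$.

Phase gradients only raise the energy, so we take $\psi=(\psi_1,\psi_2)$ nonnegative. With $n_\sigma=\psi_\sigma^2$ and $n=n_1+n_2$, the energy is

$$
E=\int\Big[\tfrac12|\nabla\psi|^2+\tfrac12\omega^2x^2n+E_{\rm LHY}\Big]d^3r+\frac12\sum_{\sigma\sigma'}\int\eta_{\sigma\sigma'}\tilde n_\sigma^*\tilde n_{\sigma'}\frac{d^3k}{(2\pi)^3},\tag{1}
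$$

where

$$
\eta_{\sigma\sigma'}=g_{\sigma\sigma'}+g_{\rm dd}\big[3(\hat{\mathbf k}\cdot\mathbf e_\sigma)(\hat{\mathbf k}\cdot\mathbf e_{\sigma'})-\mathbf e_\sigma\cdot\mathbf e_{\sigma'}\big].\tag{2}
$$

As in Ref. [13], only the real part of the LHY energy is kept:

$$
E_{\rm LHY}=\frac{8}{15\pi^2}\big\langle{\rm Tr}\,A_+^{5/2}\big\rangle\equiv\frac25\gamma\,\Gamma(f)\,n^{5/2},\qquad A_{\sigma\sigma'}=\sqrt{n_\sigma n_{\sigma'}}\,\eta_{\sigma\sigma'}.\tag{3}
$$

The brackets average over $\hat{\mathbf k}$, the subscript $+$ denotes the positive part, and $f=n_1/n$. The constant $\gamma$ is fixed by $\Gamma(0)=\Gamma(1)=1$. We also define

$$
b=g_{\rm dd}-g,\quad G=g_{12}-g_{\rm dd}\cos\alpha,\quad \kappa=3g_{\rm dd},\quad n_0=\Big(\frac{5b}{6\gamma}\Big)^2,\quad \mu_0=-\frac{bn_0}{6}.
$$

Here $n_0$ and $\mu_0$ are the density and the energy per particle of either pure liquid.

The $\hat{\mathbf k}$-dependent interaction is $\kappa/2$ times the squared norm of the longitudinal part of $\mathbf p=n_1\mathbf e_1+n_2\mathbf e_2$. This norm is the distance from $\mathbf p$ to the divergence-free fields [14]. For $N$ atoms we therefore have

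$$
E-\mu_0N=\min_{\nabla\cdot\mathbf B=0}\int\Big[\tfrac12|\nabla\psi|^2+W(\psi)+\tfrac\kappa2|\mathbf B-\mathbf p|^2+\tfrac12\omega^2x^2n\Big]d^3r,\tag{4}
$$

$$
W=|\mu_0|\,n\Big[1-3\beta(f)\frac n{n_0}+2\Gamma(f)\Big(\frac n{n_0}\Big)^{3/2}\Big],\qquad \beta=1-2\Big(1+\frac Gb\Big)f(1-f).\tag{5}
$$

For $\beta>0$, the minimum of the square bracket over $n$ is $1-\beta^3/\Gamma^2$. We call the mixture *immiscible* if

$$
G+b\ge0\quad\text{and}\quad\beta(f)^3<\Gamma(f)^2\ \text{ for }0<f<1.\tag{6}
$$

The line $G+b=0$ is the Bogoliubov estimate of Ref. [13]. The second condition says that no mixed liquid is bound as strongly as a pure one. Under Eq. (6), $W\ge0$ vanishes only at the vacuum and at the two pure liquids.

Appendix A shows that Eq. (6) holds whenever

$$
a_{12}>\min\Big\{a_{\rm dd}\cos\alpha,\ a-\tfrac13(5a-2a_{\rm dd})(1-\cos\alpha)\Big\}.\tag{7}
$$

For $\alpha>\pi/2$ this includes weakly attractive $a_{12}$, in line with Ref. [13]. It also shows that Eq. (6) implies

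$$
W(\psi)\ge W_0(|\psi|)\quad\text{for }n\le n_0,\qquad W_0(\phi)\equiv W(|\phi|,0).\tag{8}
$$

### B. Interface tensions

A flat free surface parallel to the dipoles has the same tension as in Petrov's theory [1],

$$
\tau_0=\int_0^{\sqrt{n_0}}\sqrt{2W_0}\,d\phi=\frac{3+\sqrt3}{35}\sqrt b\,n_0^{3/2}.\tag{9}
$$

For a wall between the two liquids we define

$$
\tau_-=\inf\int\sqrt{2W}\,|d\psi|,\qquad \tau_+=\inf\int\sqrt{2W+\kappa c^2(n-n_0)^2}\,|d\psi|,\tag{10}
$$

where the paths run from $(\sqrt{n_0},0)$ to $(0,\sqrt{n_0})$. The extra term in $\tau_+$ is the dipolar cost of a density dip in a flat wall normal to $z$.

The path along the two axes describes complete segregation, $\psi_1\psi_2=0$. It gives a value independent of $a_{12}$,

$$
\tau_\infty=2n_0^{3/2}\int_0^1(1-v)\sqrt{\tfrac b3v^2(1+2v)+\kappa c^2(1+v)^2}\,dv.\tag{11}
$$

These tensions satisfy $0<\tau_-\le\tau_+\le\tau_\infty$.

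## III. GROUND STATES OF THE CONFINED MIXTURE

For any $\tau>0$, let

$$
h_*=\Big(\frac{24\tau_0}{n_0c}\Big)^{1/3},\qquad \ell_\tau=\Big(\frac{12\tau}{n_0t^2}\Big)^{1/3},\qquad \Lambda(\tau)=\frac{h_*^2+t^2\ell_\tau^2}{8}.\tag{12}
$$

Let $X(z)$ be a triangular wave of slopes $\pm t$, period $2\ell_\tau$ and zero mean. The *zig-zag sheet* has density $n_0$ in the region $|x-X(z)|<h_*/2$ and is empty elsewhere. Component 1 fills the segments with $X'=t$, and component 2 fills those with $X'=-t$. Each segment is thus parallel to its own dipoles.

To measure droplet lengths in an arbitrary state, take a fixed smooth function $\vartheta$ that rises from 0 to 1 on $[1/3,2/3]$, and set

$$
\mathcal A=\sum_\sigma\int|\mathbf e_\sigma\cdot\nabla\vartheta(n_\sigma/n_0)|\,d^3r,\qquad d=\frac{2N}{n_0\mathcal A}.\tag{13}
$$

For sharply bounded droplets, $\mathcal A$ is the projected area of their ends, and $d$ is their mean length along their own dipoles.

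Let $E_0$ be the infimum of $E$ at $N_1=N_2=N/2$. We consider the limit

$$
\omega\to0,\qquad N\omega^{7/3}|\ln\omega|^{-1/2}\to\infty.\tag{14}
$$

By a ground state we mean any state with $E\le E_0+o(N\omega^{2/3})$, which includes every exact minimizer.

**Theorem.** *Fix $0<\alpha<\pi$ and $0<a<a_{\rm dd}$, and take the limit (14).*

*(i) For every fixed $a_{12}$ satisfying Eq. (6),*

$$
\Lambda(\tau_-)-o(1)\le\frac{E_0/N-\mu_0}{\omega^{2/3}}\le\Lambda(\tau_+)+o(1).\tag{15}
$$

*(ii) Under the same assumption, every ground state satisfies*

$$
C^{-1}\le\omega^{2/3}d\le\sqrt3\,\ell_{\tau_+}/c+o(1).\tag{16}
$$

*The constant $C$ is independent of $N$ and $\omega$. For $G>0$ it is also independent of $a_{12}$.*

*(iii) If in addition $a_{12}\to\infty$, at any rate, then*

$$
E_0/N=\mu_0+[\Lambda(\tau_\infty)+o(1)]\,\omega^{2/3},\tag{17}
$$

*and every ground state converges locally to the zig-zag sheet with $\tau=\tau_\infty$, in the following sense.*

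*Measure lengths in units of $\omega^{-2/3}$. Tile the $yz$-plane by squares of any fixed side $R$, and call the infinite prisms over them windows. Let $D_j$ be the $L^1$ distance in window $j$ from $(n_1,n_2)$ to the set consisting of the empty state and the $z$-translates of the sheet. Then $\sum_jD_j=o(\int n)$.*

With the atomic mass restored, part (iii) gives the thickness along $x$ and the length of each segment:

$$
\text{thickness}=\Big[\frac{24\,\tau_0}{n_0M\omega^2\cos\frac\alpha2}\Big]^{1/3},\qquad
\text{length}=\Big[\frac{12\,\tau_\infty}{n_0M\omega^2\sin^2\frac\alpha2\cos\frac\alpha2}\Big]^{1/3}.\tag{18}
$$

The quantity fixed by the angle is therefore the droplet length at a given trap frequency. Adding atoms adds droplets or widens them along $y$, while their length and thickness stay the same.

Equation (18) is consistent with two observations of Ref. [13]. The segment length diverges at both $\alpha=0$ and $\alpha=\pi$, so fragmentation is strongest at intermediate angles. It is also independent of $a_{12}$. For finite $a_{12}$ with $G>0$, Eq. (16) confines $d$ between bounds independent of $a_{12}$.

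This comparison is only qualitative. For $^{164}$Dy with $a=60a_0$, $a_{\rm dd}=131a_0$, $\omega=2\pi\times400$ Hz and $\alpha=\pi/2$, the formulas give $n_0\approx1.1\times10^{22}\,{\rm m}^{-3}$ and a thickness of about $1.4\,\mu$m. A cube of that side holds about $3\times10^4$ atoms. The clouds of Ref. [13] are thus too small for the limit (14).

## IV. EXACT SOLUTION FOR SHARP INTERFACES

From now on we measure lengths in units of $1/\varepsilon$, where $\varepsilon=\omega^{2/3}$. Equation (4) becomes $(E/N-\mu_0)/\varepsilon=\min_{\mathbf B}F/\mathcal N$, with $\mathcal N=\int n=\omega^2N$ and

$$
F=\int\big(\mathcal E+\tfrac12x^2n\big),\qquad \mathcal E=\frac\varepsilon2|\nabla\psi|^2+\frac1\varepsilon\Big(W+\frac\kappa2|\mathbf B-\mathbf p|^2\Big).\tag{19}
$$

A *column* of side $K$ is the infinite prism over a $K\times K$ square of the $yz$-plane.

Section V shows that $n_\sigma\to n_0\chi_\sigma$ as $\varepsilon\to0$, with $\nabla\cdot\mathbf p=0$ in the limit. Here $\chi_1$ and $\chi_2$ are the indicator functions of disjoint sets of finite perimeter. Their derivatives are surface measures, for which we use the standard slicing and product rules [22]. The constraint reads

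$$
J\equiv(\partial_z+t\partial_x)\chi_1=-(\partial_z-t\partial_x)\chi_2.\tag{20}
$$

Thus $J$ is supported on the walls shared by the two liquids, and every droplet of one species ends on the other.

Let $\boldsymbol\nu$ be the unit normal of an interface. On a wall, Eq. (20) gives $\nu_x=0$, and $|J|$ equals $|\nu_z|$ times the area element. On a free surface of component $\sigma$ it gives $\boldsymbol\nu\cdot\mathbf e_\sigma=0$. There $|\nu_x|\le c$, with equality only if $\nu_y=0$.

Put $\chi=\chi_1+\chi_2$ and $s=\chi_1-\chi_2$. For any $\tau>0$, consider

$$
F_0=\int\Big(\tau_0|\nabla\chi|+\tau|J|+\frac{n_0}2x^2\chi\Big).\tag{21}
$$

**Lemma 1.** *Suppose Eq. (20) holds in a column and $F_0$ is finite. Then $h=\int\chi\,dx$ is independent of $z$, and*

$$
\int dx\Big(\tau_0|\nabla\chi|+\tau|J|+\frac{n_0}2x^2\chi\Big)=\Lambda(\tau)\,n_0h+\mathcal D-\partial_zI,\tag{22}
$$

*where $\mathcal D\ge0$ is a measure in $(y,z)$ and $|I|\le\tau h/2$. If the column is not empty and $\mathcal D=0$, it contains a $z$-translate of the zig-zag sheet.*

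*Proof.* Fix $y$. Equation (20) is $\partial_z\chi+t\partial_xs=0$, so there is a Lipschitz function $u(x,z)$ with $\partial_xu=\chi$ and $\partial_zu=-ts$. Since $|\partial_zu|\le t\chi$ is integrable, the limits of $u$ as $x\to\pm\infty$ do not depend on $z$. Hence neither does $h$, and we normalize these limits to $\pm h/2$.

Define $w=x-u$ and expand $x^2=(u+w)^2$. Integrate the cross term by parts, using $2\chi u=-\partial_x(h^2/4-u^2)$ and $\partial_xw=1-\chi$. The boundary terms vanish because $\int x^2\chi\,dx<\infty$. This gives

$$
\int\chi x^2dx=\frac{h^3}{12}+\int\chi w^2dx+\int\Big(\frac{h^2}4-u^2\Big)(1-\chi)\,dx.\tag{23}
$$

Let $w_0=t\ell_\tau/2$, and let $V(w)$ be the odd function with $tV'=\frac{n_0}2(w_0^2-w^2)_+$. Since $n_0w_0^3/(3t)=\tau/2$, we have $|V|\le\tau/2$, and $V=\pm\tau/2$ exactly when $\pm w\ge w_0$.

In component 1, $(\partial_z+t\partial_x)w=t$. In component 2, $(\partial_z-t\partial_x)w=-t$. The product rule and Eq. (20) therefore give

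$$
\partial_z(sV)+t\partial_x(\chi V)=t\chi V'+2VJ.\tag{24}
$$

Integrate Eq. (24) over $x$ and set $I=\int sV(w)\,dx$. Combining the result with Eq. (23) and $2\tau_0/c=n_0h_*^3/12$ yields Eq. (22), with

$$
\begin{aligned}
\mathcal D={}&\frac{n_0}{24}(h-h_*)^2(h+2h_*)\,1_{h>0}+\tau_0\Big(\int|\nabla\chi|\,dx-\frac2c\,1_{h>0}\Big)\\
&+\frac{n_0}2\int\Big[\Big(\frac{h^2}4-u^2\Big)(1-\chi)+\chi\,(w^2-w_0^2)_+\Big]dx+\int\big(\tau|J|+2VJ\big)dx.
\end{aligned}\tag{25}
$$

The second term is nonnegative because $|\nabla\chi|\ge|\partial_x\chi|/c$ and every nonempty section has at least two endpoints. The other terms are nonnegative by inspection.

Now suppose $\mathcal D=0$. The second term forces $\nu_y=0$ on the free surface, so $\chi$ and $s=-\partial_zu/t$ are independent of $y$. The first term forces $h=h_*$. The third makes each section a single interval, whose center $X(z)$ satisfies $|X|\le w_0$.

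Inside the liquid we then have $w=X$ and $X'=ts=\pm t$, and $J=\chi X''/(2t)$. The last term lets $X$ turn downward only at $X=w_0$ and upward only at $X=-w_0$. This is the zig-zag sheet. ∎

Integrating Eq. (22) over a column of side $K$ gives

$$
\big|F_0-\Lambda(\tau)\mathcal N-\textstyle\int\mathcal D\big|\le\dfrac{\tau\,\mathcal N}{n_0K}.\tag{26}
$$

The sheet has $\mathcal D=0$ and energy $\Lambda(\tau)$ per particle. No branched, perforated or multilayer pattern does better, whatever the value of $\tau$.

## V. GROUND STATES OF THE FULL FUNCTIONAL

### A. Upper bound

We smooth the sheet with $\tau=\tau_+$. Fix $\delta>0$. Near-optimal paths in Eqs. (9) and (10) can be parametrized as Lipschitz profiles that are constant outside a bounded interval and have energies at most $\tau_0+\delta$ and $\tau_++\delta$. Shift the surface profile so that it has no excess mass relative to a step. Make the wall profile symmetric under reflection combined with $1\leftrightarrow2$, by reflecting the cheaper half of its path.

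Insert these profiles in layers of width $O(\varepsilon)$. Take $\mathbf B=(p_x,0,n_0c)$ in the wall layers and $\mathbf B=\mathbf p$ elsewhere. Both choices are divergence-free, and the first reproduces the extra term in $\tau_+$. Because the profiles are centered, the stream function of $\mathbf B$ agrees with $n_0cu$ on both sides of every layer.

The layers meet at the corners of the sheet. In a disc of radius $O(\varepsilon)$ around each corner, interpolate the stream function with bounded gradient and $\psi$ with gradient $O(1/\varepsilon)$. Each disc costs $O(\varepsilon)$ per unit length in $y$. The infinite sheet then has energy $\Lambda(\tau_+)+O(\delta)+o(1)$ per particle.

To make it finite, multiply $\psi$ by $\zeta$ and $\mathbf B$ by $\zeta^2$. Here $\zeta$ rises linearly from 0 to 1 as

$$
L_y(1-|z|/L_z)-|y|
$$

goes from $0$ to $\varepsilon$, and $1\ll L_y\le L_z$. Then $\mathcal N$ is of order $L_yL_z$, while the edge layer costs $O(L_z)=o(\mathcal N)$.

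The cut creates a divergence $\rho=B_z\partial_z\zeta^2$, of size $O(L_y/\varepsilon L_z)$. It is supported in a layer of thickness $\varepsilon$, height $O(1)$ and length $O(L_z)$. Hence $\int|\rho|=O(L_y)$, and the Coulomb potential of $\rho$ is $O(L_y\ln L_z/L_z)$.

We remove this divergence by subtracting $\nabla\Delta^{-1}\rho$, whose squared norm is the Coulomb energy of $\rho$. Its cost relative to $\mathcal N$ is at most

$$
C\,\frac{L_y^2\ln L_z}{\varepsilon L_z\mathcal N}\le C'\,\frac{L_y^3\ln\mathcal N}{\varepsilon\mathcal N^2}.
$$

Equation (14) implies $\varepsilon\mathcal N^2/\ln\mathcal N\to\infty$, so this cost vanishes if $L_y$ grows slowly enough. The cross term with $\mathbf B-\mathbf p$ then vanishes by the Cauchy-Schwarz inequality.

Place a wall at $z=0$ and make the construction symmetric under $z\to-z$, $1\leftrightarrow2$. Then $N_1=N_2$, and $L_z$ can be adjusted continuously to give the prescribed $N$. Letting $\delta\to0$ proves the upper bound in Eq. (15).

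For the upper bound in Eq. (17), use the path along the axes and interpolate the single field $\phi=\psi_1-\psi_2$ in the discs. The resulting state is segregated, so its energy is independent of $a_{12}$.

### B. Lower bound

We use the following compactness theorem [15]. Let $W\ge0$ be continuous, with finitely many zeros and at least quadratic growth. Suppose $\int(\varepsilon|\nabla\psi|^2+W/\varepsilon)$ stays bounded on a box as $\varepsilon\to0$. Then a subsequence converges in $L^1$ to a field that takes values in the zeros of $W$, on sets of finite perimeter.

**Lemma 2.** *Consider states on a fixed column with $\varepsilon\to0$, $\nabla\cdot\mathbf B=0$, $\mathcal N>0$ and $F\le C\mathcal N$. Along a subsequence, $n_\sigma\to n_0\chi_\sigma$ in $L^1$, and the limit is nonempty and satisfies Eq. (20).*

*The energy densities converge weakly to a measure $m$. It dominates a fixed multiple of the total interface area, and it dominates the integrand of $F_0$ with $\tau=\tau_-$. For segregated states one may take $\tau=\tau_\infty$.*

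*Proof.* We first bound $\mathcal N$ above and below. Equations (5) and (6) give

$$
n\le2n_0\,1_{n>n_0/2}+CW.\tag{27}
$$

Splitting the column at $|x|=x_0$, we find $\mathcal N\le Cx_0+C\varepsilon F+2F/x_0^2$. For large fixed $x_0$ this bounds $\mathcal N$ from above.

Next let $\Phi(\psi)=\int_0^{\min(|\psi|,\sqrt{n_0})}\sqrt{2W_0}\,d\phi$. Then $\Phi\le Cn$, and Eq. (8) gives $|\nabla\Phi|\le\mathcal E$. The Sobolev inequality on the column yields

$$
\|\Phi\|_{3/2}\le C(\|\nabla\Phi\|_1+\|\Phi\|_1)\le C\mathcal N.
$$

The set $\{n>n_0/2\}$ thus has volume at most $C\mathcal N^{3/2}$. By Eq. (27), $\mathcal N\le C\mathcal N^{3/2}+C\varepsilon\mathcal N$, which bounds $\mathcal N$ from below.

The compactness theorem now applies on every bounded part of the column. The trap prevents mass from escaping along $x$. Since $n^{5/2}\le C(1+W)$, the densities converge locally in $L^2$. Also $\|\mathbf B-\mathbf p\|_2^2=O(\varepsilon)$, so the limit of $\mathbf p$ is divergence-free, which is Eq. (20).

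It remains to bound the limit of $\mathcal E$. The inequality $|\nabla\Phi|\le\mathcal E$ gives $\tau_0$ per unit area on the free surfaces. Now replace $\Phi$ by the distance from $(\sqrt{n_0},0)$ in the metric $\sqrt{2W}\,|d\psi|$. The same inequality gives $\tau_-\ge\tau_-|\nu_z|$ per unit area on the walls. The two kinds of interface are disjoint, so these bounds add. The trap term is lower semicontinuous.

A segregated state is described by $\phi=\psi_1-\psi_2$, with $\mathbf p=c\phi^2(t\,{\rm sgn}\,\phi,0,1)$. For $|\phi|<\sqrt{n_0}$, define $Q$, $U$ and $\mathbf Y$ by

$$
Q=\sqrt{2W_0+\kappa c^2(n_0-\phi^2)^2},\qquad U'=\frac{\kappa c\,(n_0-\phi^2)}Q,\qquad \mathbf Y'=-U'\mathbf p+\frac{2W_0}Q\hat{\mathbf z}.
$$

Take $Y_y=0$, and keep $U$ and $\mathbf Y$ constant beyond this interval. Both are bounded Lipschitz functions.

Consider $\boldsymbol\Sigma=U(\phi)\mathbf B+\mathbf Y(\phi)$. Using $\nabla\cdot\mathbf B=0$ and the Cauchy-Schwarz inequality, we obtain

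$$
|\nabla\cdot\boldsymbol\Sigma|=\Big|\nabla\phi\cdot\Big[U'(\mathbf B-\mathbf p)+\frac{2W_0}Q\hat{\mathbf z}\Big]\Big|\le|\nabla\phi|\sqrt{2W_0+\kappa|\mathbf B-\mathbf p|^2}\le\mathcal E.\tag{28}
$$

The first equality holds for $|\phi|<\sqrt{n_0}$; elsewhere the divergence vanishes. The field $\boldsymbol\Sigma$ converges locally in $L^1$, so Eq. (28) passes to the limit.

In the limit $\Sigma_y=0$. On a wall, $\nu_x=0$ and $B_z=n_0c$ on both sides, so the jump of $\Sigma_z$ is

$$
\int(n_0cU'+Y_z')\,d\phi=\int_{-\sqrt{n_0}}^{\sqrt{n_0}}Q\,d\phi=\tau_\infty.
$$

Hence $m\ge\tau_\infty|J|$ on the walls, whatever their internal three-dimensional structure. ∎

Let $\tau=\tau_-$, or $\tau=\tau_\infty$ for segregated states. For each $K$ and all sufficiently small $\varepsilon$, every state on a column of side $K$ satisfies

$$
F\ge\Big[\Lambda(\tau)-\frac{2\tau}{n_0K}\Big]\mathcal N.\tag{29}
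$$

Otherwise Lemma 2 would turn a sequence of counterexamples into a nonempty limit that violates Eq. (26).

We sum Eq. (29) over columns tiling space, and let first $\varepsilon\to0$ and then $K\to\infty$. This proves the lower bound in Eq. (15), uniformly in $N$.

Appendix B shows that, as $a_{12}\to\infty$, a ground state can be replaced by a segregated state. The replacement raises $F$ by at most $o(\mathcal N)$ and changes the densities by $o(\mathcal N)$ in $L^1$. Equation (17) follows.

### C. Droplet length

In the limit of Lemma 2, lower semicontinuity gives $\liminf\mathcal A\ge2c\int|J|$. For any $\theta>0$, the proof of Eq. (29) therefore applies to $F+\theta\mathcal A/(2c)$, with $\tau=\tau_-+\theta$. Subtracting the upper bound on $F$ gives, in rescaled units,

$$
\frac{\theta}{c\,n_0d}\ge\Lambda(\theta)-\Lambda(\tau_+)-o(1).
$$

For $\theta=3^{3/2}\tau_+$, the right side is $3\tau_+/(n_0\ell_{\tau_+})-o(1)$. This is the upper bound in Eq. (16).

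Wherever $\vartheta'(n_\sigma/n_0)\ne0$, the potential $W$ is bounded below by a positive constant. Thus $\mathcal A\le C\int\mathcal E\le C'\mathcal N$, which is the lower bound in Eq. (16). For $G>0$ the constants are independent of $a_{12}$, by Eq. (A2) and the segregated trial state.

### D. Periodicity

By Appendix B it suffices to treat segregated states, with $\tau=\tau_\infty$. Fix $R$ and $\delta>0$. Call a window *bad* if $D_j\ge\delta\mathcal N_j$, where $\mathcal N_j$ is its mass. This condition is preserved under $L^1$ limits.

We claim that there is $\theta>0$ such that every bad window, in any limit obtained from Lemma 2, satisfies

$$
\int\mathcal D+(m-F_0)\ge\theta\,\mathcal N_j,\tag{30}
$$

with all terms evaluated on that window.

Suppose not, and take nonempty bad windows for which the left side is $o(\mathcal N_j)$. By Eq. (26), $m\le C\mathcal N_j$. The trap and Sobolev estimates of Lemma 2, with $\Phi=\tau_0\chi$, bound their masses above and below. Their interface areas are bounded as well. A subsequence therefore converges in $L^1$ to a nonempty bad window.

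Test Eq. (22) against a smooth, compactly supported, nonnegative function of $(y,z)$. The left side is lower semicontinuous, while $h$ and $I$ converge in $L^1$. Hence the limit has $\mathcal D=0$. By Lemma 1 it is a zig-zag sheet, which is not bad. This contradiction proves Eq. (30).

Now take $K$ to be a multiple of $R$, and let $\mathcal N_{\rm bad}$ be the mass in bad windows. Repeating the proof of Eq. (29) with Eq. (30) gives, for small $\varepsilon$,

$$
F\ge\Big[\Lambda(\tau_\infty)-\frac{2\tau_\infty}{n_0K}\Big]\mathcal N+\theta\,\mathcal N_{\rm bad}.
$$

Sum over columns, compare with the upper bound, and let $K\to\infty$. This yields $\mathcal N_{\rm bad}=o(\mathcal N)$.

Since $D_j\le\mathcal N_j$, we obtain $\sum_jD_j\le\delta\mathcal N+o(\mathcal N)$. As $\delta$ is arbitrary, the theorem is proved. ∎

## VI. CONCLUSION

We have shown that a large, weakly confined, immiscible dipolar mixture with $0<\alpha<\pi$ fragments into droplets with a mean length of order $\omega^{-2/3}$. In the sharp-interface problem the periodic zig-zag sheet is the optimal pattern for every wall tension. For strong inter-component repulsion the same holds in the full functional, including the LHY term, with the dimensions given in Eq. (18).

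Two questions remain open. At fixed finite $a_{12}$ we obtain the exponents and two-sided bounds, but not the exact coefficient or periodicity. These would follow from a lower bound matching the optimal three-dimensional wall. The outline of the sheet, and hence the total droplet count, depends on edge energies of lower order. Such energies can also be important for the short chains simulated in Ref. [13].

## APPENDIX A: BOUNDS ON THE LOCAL ENERGY

For $n\le n_0$, Eq. (5) gives

$$
W-W_0(|\psi|)=|\mu_0|\frac{n^2}{n_0}\Big[3(1-\beta)-2(1-\Gamma)\sqrt{n/n_0}\Big].
$$

If $\Gamma\ge1$, this is nonnegative because $\beta\le1$. If $\Gamma<1$, Eq. (6) gives $\beta<\Gamma^{2/3}\le1-\frac23(1-\Gamma)$, with the same conclusion. This proves Eq. (8).

For a convex function, the sum over the eigenvalues of a symmetric matrix is at least the sum over its diagonal entries. Applying this to Eq. (3), and then using Jensen's inequality, gives

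$$
\Gamma(f)\ge f^{5/2}+(1-f)^{5/2}\ge[1-2f(1-f)]^{3/2}.\tag{A1}
$$

The first inequality also implies

$$
W\ge W_0(\psi_1)+W_0(\psi_2)+G\,n_1n_2.\tag{A2}
$$

If $G>0$, then $\beta<1-2f(1-f)$ for $0<f<1$, so Eq. (A1) implies Eq. (6). This is the first alternative in Eq. (7).

For the second, put $\mathbf q=f\mathbf e_1+(1-f)\mathbf e_2$, so that $q^2=1-2f(1-f)(1-\cos\alpha)$. The assumption is equivalent to $G+b>\frac53b(1-\cos\alpha)$. It gives

$$
\beta<1-\tfrac53(1-q^2)\le q^{10/3}\le q^2.
$$

Testing $A$ with the vector $(\sqrt f,\sqrt{1-f})$ shows that its largest eigenvalue is at least

$$
n\big[-b\beta+\kappa(\hat{\mathbf k}\cdot\mathbf q)^2\big]\ge nq^2\big[-b+\kappa(\hat{\mathbf k}\cdot\hat{\mathbf q})^2\big].
$$

Averaging over $\hat{\mathbf k}$ yields $\Gamma\ge q^5$. Hence $\beta^3<q^{10}\le\Gamma^2$.

## APPENDIX B: LIMIT OF STRONG REPULSION

We return to the units of Eq. (4). Let $S$ be the integral of its first three terms for a ground state. The segregated trial state gives $S=O(\varepsilon N)$, uniformly in $G>0$.

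Fix a small $\delta>0$. Define a continuous function $T(v)$ that vanishes for $v\le\delta$ and is linear on $[\delta,\sqrt{n_0}/2]$. Let $T(v)=v$ on $[\sqrt{n_0}/2,1/\delta]$, and let $T$ be constant beyond. Then $T\le v$, and its Lipschitz constant is $1+O(\delta)$.

The function $W_0$ increases on $[0,\sqrt{n_0}/2]$ and on $[\sqrt{n_0},\infty)$. It behaves as $v^2$ near zero and as $v^5$ at infinity. Consequently,

$$
W_0(T)\le W_0(v),\qquad v^2-T^2\le CW_0(v),\qquad (v^2-T^2)^2\le C\delta\,W_0(v).\tag{B1}
$$

Set $\phi_1=T(\psi_1)-T(\psi_2)$. By Eq. (A2), the overlap set $O=\{\psi_1>\delta,\ \psi_2>\delta\}$ has volume at most $S/(G\delta^4)$. Outside $O$, the positive and negative parts of $\phi_1$ are the two truncated fields, and $|\nabla\phi_1|\le(1+C\delta)|\nabla\psi|$. Everywhere, $|\nabla\phi_1|\le2|\nabla\psi|$ and $|\phi_1|\le1/\delta$.

Let $\phi$ be the average of $\phi_1$ over balls of radius $r_0$. Let $O'$ be the set of centers whose ball meets $O$ in more than a fraction $\delta^2$ of its volume. Then $|O'|\le|O|/\delta^2$. On $O'$ we use $|\nabla\phi|\le3/(\delta r_0)$. Outside $O'$, the Cauchy-Schwarz inequality bounds the average of $1_O\nabla\phi_1$ by $C\delta\|\nabla\psi\|_2$ in $L^2$. Therefore

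$$
\|\nabla\phi\|_2\le(1+C\delta)\|\nabla\psi\|_2+\frac{3|O'|^{1/2}}{\delta r_0},\qquad \|\phi-\phi_1\|_2\le Cr_0\sqrt S.\tag{B2}
$$

Use the positive and negative parts of $\phi$ as the new components, and keep the same $\mathbf B$. Both $\sqrt{W_0(\phi)}$ and $\mathbf p(\phi)$ are Lipschitz on $|\phi|\le1/\delta$. Equations (A2), (B1) and (B2), with the triangle inequality in $L^2$, give

$$
\sqrt{S_{\rm new}}\le\Big[1+C\sqrt\delta+C_\delta\,r_0+C_{\delta,r_0}\,G^{-1/2}\Big]\sqrt S.
$$

Choosing first $\delta$, then $r_0$, and then $G$ makes the bracket arbitrarily close to one.

Since $\phi^2$ is at most the ball average of $n$, the trap energy increases by at most $\omega^2r_0^2N/10=o(\varepsilon N)$. The densities change in $L^1$ by at most $C_\delta(S+\sqrt{SN})=o(N)$. Sending $\delta$ and $r_0$ to zero sufficiently slowly as $G\to\infty$ and $\varepsilon\to0$ gives the replacement used in Sec. V. The lower bounds there do not require equal populations, so they apply to the new state.

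## REFERENCES

[1] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[2] M. Schmitt, M. Wenzel, F. Böttcher, I. Ferrier-Barbut, and T. Pfau, Nature **539**, 259 (2016).

[3] L. Chomaz *et al.*, Phys. Rev. X **6**, 041039 (2016).

[4] S. Pal, D. Baillie, and P. B. Blakie, arXiv:2111.06184.

[5] H. Knüpfer and D. Stantejsky, arXiv:2201.02384.

[6] A. Trautmann *et al.*, Phys. Rev. Lett. **121**, 213601 (2018).

[7] R. N. Bisset, L. A. Peña Ardila, and L. Santos, Phys. Rev. Lett. **126**, 025301 (2021).

[8] J. C. Smith, D. Baillie, and P. B. Blakie, Phys. Rev. Lett. **126**, 025302 (2021).

[9] T. Bland *et al.*, Phys. Rev. A **106**, 053322 (2022).

[10] M. Arazo, A. Gallemí, M. Guilleumas, R. Mayol, and L. Santos, Phys. Rev. Research **5**, 043038 (2023).

[11] Z. Zhang, W. Bao, C. Yu, J. Li, G. Watanabe, and K.-T. Xi, arXiv:2511.02516.

[12] Z. Wang, W. Bao, J.-R. Luo, G. Watanabe, and K.-T. Xi, arXiv:2605.18139.

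[13] L.-J. He, B. Liu, and Y.-C. Zhang, *Quantum droplets in dipolar condensate mixtures with arbitrary dipole orientations*, arXiv:2405.12683.

[14] W. F. Brown, Jr., *Magnetostatic Principles in Ferromagnetism* (North-Holland, Amsterdam, 1962).

[15] L. Modica, Arch. Ration. Mech. Anal. **98**, 123 (1987); I. Fonseca and L. Tartar, Proc. R. Soc. Edinburgh A **111**, 89 (1989); S. Baldo, Ann. Inst. H. Poincaré Anal. Non Linéaire **7**, 67 (1990).

[16] W. Jin and R. V. Kohn, J. Nonlinear Sci. **10**, 355 (2000).

[17] R. Ignat and A. Monteil, arXiv:1804.07502.

[18] S. Müller, Calc. Var. Partial Differ. Equ. **1**, 169 (1993).

[19] A. Giuliani and S. Müller, arXiv:1011.3935.

[20] D. Reggiani, arXiv:2610.08485.

[21] *A calibration approach to lamellar minimizers of the Ohta-Kawasaki and Yukawa energies*, arXiv:2612.39434.

[22] L. Ambrosio, N. Fusco, and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems* (Oxford University Press, Oxford, 2000).
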